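\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\Large\bfseries Noncommutative Khintchine Inequalities\\ for Chaos of Arbitrary Order in the Range $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every order $d$ and every $0<p<1$, we prove that the $L_p$ quasi-norm of a decoupled Rademacher or Gaussian chaos with operator coefficients is equivalent to the sum quasi-norm formed from the $2^d$ flattenings of the coefficients. The same holds, with $d+1$ flattenings, for homogeneous polynomials in free Haar unitaries. These inequalities were known for $d=1$ and for $p\ge1$. We also obtain a tail comparison, the inequalities in weak $L_1$, and a dimension-free stability theorem: if a chaos is close to an operator of small rank, then its coefficient array is close to an array of small partition rank.
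\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

The noncommutative Khintchine inequalities give a deterministic equivalent for the $L_p$ norm of a random series with operator coefficients. They were proved by Lust-Piquard \cite{LP1986} for $1<p<\infty$ and by Lust-Piquard and Pisier \cite{LPP1991} for $p=1$. The range $0<p<1$, in which duality is unavailable, was settled much later by Pisier and Ricard \cite{PR2017}, following a scheme proposed in \cite{Pisier2009}. Versions for polynomials of higher degree, or chaos, are used in operator space theory, free probability and random matrix theory \cite{HP1993,Pisier2003,PP2005,BLNvH2025}. This paper establishes them for $0<p<1$.

We first describe the two kinds of chaos under consideration. Fix $d,n\ge1$, and write $[d]=\{1,\dots,d\}$ and $I=\{1,\dots,n\}$. In each case we specify variables $\xi^{(l)}_j$, $l\in[d]$, $j\in I$, affiliated with a tracial $W^*$-probability space, and a family $\FF$ of subsets of $[d]$.
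\begin{itemize}
\item[(T)] \emph{Decoupled chaos.} Let $(\zeta_j)_{j\in I}$ be an orthonormal family in $L_4$ of a tracial $W^*$-probability space. Assume that, for some $Z\ge1$ and all scalars $c_{jk}$,
\begin{equation}\label{eq:Z}
\Bigl\|\sum_{j,k}c_{jk}(\zeta_j^*\zeta_k-\delta_{jk})\Bigr\|_2\le Z\Bigl(\sum_{j,k}|c_{jk}|^2\Bigr)^{1/2}.
\end{equation}
Let $\xi_j^{(l)}$ be the copy of $\zeta_j$ in the $l$th factor of the $d$-fold tensor power, and let $\FF$ consist of all subsets of $[d]$.
\item[(F)] \emph{Free chaos.} Let $(g_j)_{j\in I}$ be free Haar unitaries, put $\xi_j^{(l)}=g_j$ for every $l$, and let $\FF=\{\emptyset,\{1\},\{1,2\},\dots,[d]\}$. In this case set $Z=1$.
\end{itemize}
Condition \eqref{eq:Z} holds with $Z=\sqrt2$ for independent Rademacher or real Gaussian variables. It holds with $Z=1$ for Steinhaus variables, free semicircular variables and free Haar unitaries.

For $\alpha\subseteq[d]$ and $i\in I^\alpha$, let $\xi_i$ be the product of the variables $\xi^{(l)}_{i_l}$, $l\in\alpha$, in increasing order of $l$. Let $\MM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. An array $x=(x_i)_{i\in I^{[d]}}$ of $\tau$-measurable operators defines a chaos and a family of block matrices,
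\[
\widehat x=\sum_{i\in I^{[d]}}\xi_i\otimes x_i,\qquad
[x]_\alpha=(x_{j\sqcup k})_{j\in I^\alpha,\ k\in I^{[d]\setminus\alpha}}.
\]
Here $j\sqcup k$ is the multi-index with restrictions $j$ and $k$. The matrices $[x]_\alpha$ are the \emph{flattenings} of $x$. Matrix algebras carry the unnormalized trace, and we write $\tau$ also for all the resulting tensor product traces. For $0<p\le2$, put
\[
\tn{x}_p^p=\inf\Bigl\{\sum_{\alpha\in\FF}\|[x^\alpha]_\alpha\|_p^p\colon x=\sum_{\alpha\in\FF}x^\alpha\Bigr\}.
\]
When $d=1$, the two flattenings are a row and a column, and this is the usual row-plus-column quantity.

The equivalence $\|\widehat x\|_p\asymp\tn{x}_p$ is known for all $d$ when $1\le p\le2$. See \cite{HP1993} and \cite[Section~9.8]{Pisier2003} for Rademacher and Gaussian chaos, and \cite{Buchholz1999,PP2005} for free chaos. For $d=1$ it is known for all $0<p\le2$ \cite{PR2017}, and Cadilhac \cite{Cadilhac2019} extended it to all interpolation spaces between $L_p$ and $L_2$. To our knowledge, the case $d\ge2$, $p<1$ has remained open. The usual iteration breaks down there. Applying the linear inequality in one group of variables yields a row and a column that depend arbitrarily on the other groups. These must be projected back onto the chaos, and for $p<1$ the projections are not bounded uniformly in $n$.

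The following theorem covers the missing range.

\begin{theorem}\label{thm:Lp}
In both cases \textup{(T)} and \textup{(F)} there are constants $C,N$, depending only on $d$ and $Z$, such that for every $0<p\le1$ and every array $x$ with entries in $L_p(\MM)$,
\[
\|\widehat x\|_p^p\le\tn{x}_p^p\le Cp^{-N}\|\widehat x\|_p^p.
\]
\end{theorem}

From now on $\tau$ is finite, of arbitrary total mass, unless otherwise stated. No constant depends on $\tau(1)$ or on $n$. We write $\rk X$ for the trace of the support of $X$. For a random matrix this is the expected rank.

Our strategy comes from Kitagawa's comparison of a freely infinitely divisible law with its L\'evy measure \cite{Kitagawa2026}. There an operator is cut, at each level, into a part with support of small trace and a part of controlled norm. This gives an inequality between distribution functions, which is then integrated against a weight. The method needs no convexity of the weight, so it is suited to $p<1$. In \cite{Kitagawa2026} the cut is supplied by the L\'evy measure or by spectral projections of the summands. Here the spectral cut of $\widehat x$ destroys the chaos structure, and the main work is to replace it by a cut of the coefficients.

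\begin{theorem}\label{thm:stability}
There are $C_0\ge1$ and an integer $N_0\ge1$, depending only on $d$ and $Z$, with the following property. Let $t,\eta>0$, $K\ge3$ and $A=C_0(\log K)^{N_0}$. Suppose that an array $x$ with entries in $\MM$ satisfies
\[
\|\widehat x\|_2\le K\eta,\qquad \widehat x=F+G,\qquad \rk F\le t,\qquad \|G\|_2\le\eta.
\]
Then $x=u+\sum_{\alpha\in\FF}y^\alpha$, where the arrays have entries in $\MM$ and
\[
\|\widehat u\|_2\le4\eta,\qquad
\sum_{\alpha\in\FF}\rk[y^\alpha]_\alpha\le At,\qquad
\sum_{\alpha\in\FF}\|\widehat{y^\alpha}\|_2\le AK\eta.
\]
\end{theorem}

The point is that the rank grows more slowly than any power of the accuracy $K$. For matrix coefficients, the sum of the ranks above bounds the partition rank of the tensor $x-u$. The exact algebraic problem, with Gaussian variables and $G=0$, can be treated by differentiating a rank factorization at a generic point, as in the work of Cohen and Moshkovitz \cite{CM2023}. That procedure divides by minors, and so does not directly give dimension-free control of errors.

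Applying Theorem~\ref{thm:stability} along a geometric sequence of levels produces a single decomposition that works at all of them. For $0<p<q<2$, set
\[
\Phi(X)=\tau(\min\{1,|X|^2\}),\qquad \Phi_{p,q}(X)=\tau(\min\{|X|^p,|X|^q\}).
\]

\begin{theorem}\label{thm:tail}
Let $x$ have entries in $\MM$, and let $0<p<q<2$. There is a decomposition $x=\sum_{\alpha\in\FF}x^\alpha$ such that, for every $r>0$,
\[
2^{-d}\Phi(\widehat x/r)\le\sum_{\alpha\in\FF}\Phi([x^\alpha]_\alpha/r)\le C\,\Phi_{p,q}(\widehat x/r),
\]
where $C$ depends only on $d,Z,p,q$. The first inequality holds for every decomposition.
\end{theorem}

This comparison also gives the inequalities for general weights and in weak $L_s$ spaces, including $L_{1,\infty}$.

\begin{corollary}\label{cor:weights}
Let $x$ have entries in $\MM$, and let the infima below run over all decompositions $x=\sum_{\alpha\in\FF}x^\alpha$.
\begin{enumerate}[label=\textup{(\roman*)}]
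\item Let $0<a\le b<2$. Suppose that $g\ge0$, $g(0)=0$, $g(r)/r^a$ is nondecreasing and $g(r)/r^b$ is nonincreasing. Then, with constants depending only on $d,Z,a,b$,
\[
\tau(g(|\widehat x|))\asymp\inf\sum_{\alpha\in\FF}\tau\bigl(g(|[x^\alpha]_\alpha|)\bigr).
\]
\item For $0<s<2$, with constants depending only on $d,Z,s$,
\[
\|\widehat x\|_{s,\infty}\asymp\inf\sum_{\alpha\in\FF}\|[x^\alpha]_\alpha\|_{s,\infty}.
\]
\end{enumerate}
\end{corollary}

The proofs use no previously known Khintchine inequality. Decoupling in case (T) cannot be dispensed with when $p<1$; see Remark~\ref{rem:decoupling}.

\subsection*{Outline}
Section~\ref{sec:preliminaries} contains facts on distribution functions and a Wick expansion for products of two chaoses. Theorem~\ref{thm:stability} is proved in Section~\ref{sec:stability}. In Section~\ref{sec:khintchine} we deduce the other results from it.

\section{Preliminaries}\label{sec:preliminaries}

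All operators below are rectangular matrices whose entries are affiliated with a finite von Neumann algebra. We put $D=2^d$, so that $|\FF|\le D$, and $B=(2Z)^d$.

\subsection{Distribution functions and rank}

Let $d_X(r)=\tau(\1_{(r,\infty)}(|X|))$, so that $\rk X=d_X(0)$ and $\|X\|_{s,\infty}^s=\sup_{r>0}r^sd_X(r)$. We use the following standard facts \cite{FK1986}:
\[
d_{X^*}=d_X,\qquad d_{X+Y}(r+s)\le d_X(r)+d_Y(s)\quad(r,s\ge0),\qquad \rk(XY)\le\min\{\rk X,\rk Y\},
\]
and $\|\cdot\|_p^p$ is subadditive for $0<p\le1$.

Since $\Phi(X)=\int_0^12r\,d_X(r)\,dr$, we have
\begin{equation}\label{eq:rank-perturbation}
\Phi(X+Y)\le\rk X+\Phi(Y).
\end{equation}
Also $\Phi(X)\le\min\{\|X\|_1,\|X\|_2^2\}$. Together with the spectral cut of $|X|$ at $1$, this gives
\begin{equation}\label{eq:cut}
\Phi(X)=\min\{\rk F+\|G\|_2^2\colon X=F+G\}.
\end{equation}
It follows from \eqref{eq:cut} and the Cauchy--Schwarz inequality that
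\begin{equation}\label{eq:quasi-triangle}
\Phi(X_1+\dots+X_m)\le m\bigl(\Phi(X_1)+\dots+\Phi(X_m)\bigr).
\end{equation}

We write $\|X\|_+=\inf\{\|X_1\|_1+\|X_2\|_2\colon X=X_1+X_2\}$ for the norm of $L_1+L_2$. By \eqref{eq:quasi-triangle} and H\"older's inequality, respectively,
\begin{align}
\Phi(X)&\le2\|X\|_+&&\text{if }\|X\|_+<1,\label{eq:plus-Phi}\\
|\tau(fX)|&\le2\|X\|_+&&\text{if $f$ is a projection and }\tau(f)\le4.\label{eq:plus-trace}
\end{align}

The following functional will measure progress in the construction of Section~\ref{subsec:regular}. For bounded $Y$, let $H(Y)=\tau(\log(1+Y^*Y))\ge0$.

\begin{lemma}\label{lem:logdet}
Let $Y$ be bounded and $e=\1_{(1,\infty)}(|Y^*|)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m>0$ and $\rk Y\le m$, then $H(Y)\le m\log(1+\|Y\|_2^2/m)$.
\item For every projection $P$ acting on the left of $Y$, one has $H((1-P)Y)\le H(Y)-\frac12\|Pe\|_2^2$.
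\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Jensen's inequality on the support of $Y$, since $m\mapsto m\log(1+c/m)$ is nondecreasing for $c\ge0$. For (ii), put $T=Y^*Y$ and $T'=Y^*PY$, so that $0\le T'\le T$. Then
\begin{align*}
H(Y)-H((1-P)Y)&=\int_0^1\tau\bigl((1+T-sT')^{-1}T'\bigr)\,ds\\
&\ge\tau\bigl((1+T)^{-1}T'\bigr)=\tau\bigl(PYY^*(1+YY^*)^{-1}\bigr)\ge\tfrac12\tau(Pe).\qedhere
\end{align*}
\end{proof}

\subsection{Arrays and Wick expansions}

We need chaos of lower order with rectangular coefficients. For $\alpha\in\FF$, an \emph{$\alpha$-array} is a family $a=(a_i)_{i\in I^\alpha}$ of row matrices over $\MM$, all of the same length. Put
\[
\widehat a=\sum_{i\in I^\alpha}\xi_i\otimes a_i,\qquad
[a]_\gamma=(a_{j\sqcup k})_{j\in I^\gamma,\ k\in I^{\alpha\setminus\gamma}}\quad(\gamma\subseteq\alpha),\qquad
\|a\|_2^2=\sum_i\|a_i\|_2^2.
\]
The family $(\xi_i)_{i\in I^\alpha}$ is orthonormal, so $\|a\|_2=\|\widehat a\|_2=\|[a]_\gamma\|_2$.

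Let $\MM_\gamma$ be the algebra of $I^\gamma\times I^\gamma$ matrices over $\MM$. It acts on $\alpha$-arrays with $\alpha\supseteq\gamma$ by the rule $[Pa]_\gamma=P[a]_\gamma$. If $\gamma\subseteq\beta\subseteq\alpha$, then $[Pa]_\beta=(P\otimes1)[a]_\beta$. Projections of $\MM_\gamma$ act as orthogonal projections for $\|\cdot\|_2$.

We regard a projection $e\in\MM_\alpha$ also as the $\alpha$-array of its rows. Thus $[e]_\alpha=e$, $\|e\|_2^2=\tau(e)$ and $\widehat e=\widehat e\,e$. Since $\alpha\in\FF$, we have $\xi_{j\sqcup k}=\xi_j\xi_k$ for $j\in I^\alpha$ and $k\in I^{[d]\setminus\alpha}$. Hence every $[d]$-array $y$ satisfies
\begin{equation}\label{eq:factor}
\widehat{ey}=\widehat e\,Y,\qquad\text{where $Y$ is the column }\Bigl(\sum_k\xi_k\otimes y_{j\sqcup k}\Bigr)_{j\in I^\alpha}.
\end{equation}
This identity and the next lemma hold also for arrays with unbounded entries.

\begin{lemma}\label{lem:upper}
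For every $[d]$-array $y$, every $\alpha\in\FF$ and every $0<p<2$,
\[
\rk\widehat y\le\rk[y]_\alpha,\qquad \Phi(\widehat y)\le\Phi([y]_\alpha),\qquad \|\widehat y\|_p\le\|[y]_\alpha\|_p.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, $\rk\widehat{ey}\le\tau(e)$ for every projection $e\in\MM_\alpha$. Taking the left support of $[y]_\alpha$ gives the first inequality. Taking $e=\1_{(1,\infty)}(|[y]_\alpha^*|)$ gives
\[
\Phi(\widehat y)\le\tau(e)+\|(1-e)y\|_2^2=\Phi([y]_\alpha).
\]
The last inequality follows from $\int_0^\infty\Phi(X/r)r^{p-1}\,dr=\bigl(\frac1p+\frac1{2-p}\bigr)\|X\|_p^p$.
\end{proof}

Apart from orthonormality and \eqref{eq:factor}, the next lemma is all that we use about the variables.

\begin{lemma}\label{lem:wick}
Let $\alpha,\beta\in\FF$. There are sesquilinear maps $W_\gamma$, indexed by the sets $\gamma\in\FF$ contained in $\alpha\cap\beta$, such that for every $\alpha$-array $a$ and $\beta$-array $b$,
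\[
\widehat a^{\,*}\widehat b=\sum_\gamma W_\gamma(a,b),\qquad
\|W_\gamma(a,b)\|_1\le B\|a\|_2\|b\|_2,\qquad
\|W_\gamma(a,b)\|_2\le B\|[a]_\gamma^*[b]_\gamma\|_2.
\]
If $\alpha=\beta$, then $W_\alpha(a,b)=\sum_ia_i^*b_i$.
\end{lemma}

\begin{proof}
In case (T), let $E_l$ be the conditional expectation that integrates out the $l$th tensor factor, and put
\[
W_\gamma(a,b)=\prod_{l\in\gamma}E_l\prod_{l\in(\alpha\cap\beta)\setminus\gamma}(1-E_l)\,(\widehat a^{\,*}\widehat b).
\]
These terms sum to $\widehat a^{\,*}\widehat b$, and each has $L_1$ norm at most $2^d\|a\|_2\|b\|_2$. Expanding, we find
\[
W_\gamma(a,b)=\sum_{k\in I^{\alpha\setminus\gamma}}\ \sum_{k'\in I^{\beta\setminus\gamma}}\theta_{k,k'}\otimes\sum_{j\in I^\gamma}a_{j\sqcup k}^*b_{j\sqcup k'}.
\]
Here $\theta_{k,k'}$ is an elementary tensor. Its $l$th factor is $\zeta_{k_l}^*\zeta_{k'_l}-\delta_{k_lk'_l}$ for $l\in(\alpha\cap\beta)\setminus\gamma$, is $\zeta_{k_l}^*$ for $l\in\alpha\setminus\beta$, is $\zeta_{k'_l}$ for $l\in\beta\setminus\alpha$, and is $1$ otherwise. The inner sums are the blocks of $[a]_\gamma^*[b]_\gamma$. Condition \eqref{eq:Z} bounds the norm of a map between Hilbert spaces, so it is stable under tensor products. This gives the $L_2$ estimate with constant $Z^d$.

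In case (F), identify multi-indices with words, and write $g_w$ for the product of the generators along $w$. For $0\le m\le\min\{|\alpha|,|\beta|\}$, let $W_m=W_{\{1,\dots,m\}}(a,b)$ be the sum of $g_w^*g_{w'}\otimes a_w^*b_{w'}$ over the pairs whose longest common prefix has length $m$. Thus
\[
W_m=\sum_{k,k'}g_k^*g_{k'}\otimes\sum_{j\in I^m}a_{jk}^*b_{jk'},
\]
where $k,k'$ have no nonempty common prefix. The words $g_k^*g_{k'}$ are reduced and distinct, so the $L_2$ estimate holds with constant $1$. Moreover,
\[
\sum_{m'\ge m}W_{m'}=\sum_{j\in I^m}\Bigl(\sum_kg_k\otimes a_{jk}\Bigr)^*\Bigl(\sum_{k'}g_{k'}\otimes b_{jk'}\Bigr),
\]
now with unrestricted $k,k'$. By the Cauchy--Schwarz inequality this has $L_1$ norm at most $\|a\|_2\|b\|_2$. Taking differences gives the $L_1$ estimate with constant $2$. The last assertion is immediate in both cases.
\end{proof}

\section{Low-rank approximation of a chaos}\label{sec:stability}

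This section proves Theorem~\ref{thm:stability}. We first give conditions under which a chaos cannot be cancelled by terms of the form \eqref{eq:factor}. We then show that these conditions can be arranged at a polylogarithmic cost in rank.

\subsection{Spread arrays and absence of cancellation}

Let $\gamma\subseteq\alpha$ and $\delta>0$. We call an $\alpha$-array $a$ \emph{$\delta$-spread at $\gamma$} if
\[
a=a'+a'',\qquad\|[a']_\gamma\|_\infty\le\delta,\qquad\|a''\|_2\le\delta.
\]
In this case, applying the $L_2$ estimate of Lemma~\ref{lem:wick} to $a'$ and the $L_1$ estimate to $a''$ gives
\begin{equation}\label{eq:spread}
\|W_\gamma(a,b)\|_+\le2B\delta\|b\|_2.
\end{equation}
The splitting may depend on $\gamma$, so we never have to truncate several flattenings at once. Smoothing each term of a mean-zero expansion separately is a device known in quantum information theory \cite{CGB2023,CW2024}.

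\begin{lemma}\label{lem:no-cancellation}
Put $\varepsilon=1/(64D^2)$. Let $e_\alpha\in\MM_\alpha$, $\alpha\in\FF$, be projections, and let $b$ be a $[d]$-array with $\|b\|_2=1$. Suppose that, for all $\alpha,\beta\in\FF$,
\begin{equation}\label{eq:almost-orthogonal}
\|\widehat{e_\beta}^{\,*}\widehat{e_\alpha}-\1_{\{\alpha=\beta\}}e_\alpha\|_+\le\varepsilon,\qquad
\|\widehat{e_\beta}^{\,*}\widehat b\|_+\le\varepsilon,\qquad
\|\widehat b^{\,*}\widehat b\|_+\le\varepsilon.
\end{equation}
If $\widehat b=\sum_\alpha\widehat{e_\alpha}Y_\alpha+F+G$ with arbitrary $Y_\alpha$ and with $\rk F\le1$, then $\|G\|_2\ge1/2$.
\end{lemma}

\begin{proof}
Let $V$ be the row with blocks $\widehat{e_\alpha}$, let $Y$ be the column with blocks $Y_\alpha$, and let $e$ be the block diagonal projection with blocks $e_\alpha$. Then $V=Ve$ and $\widehat b=VY+F+G$. Summing \eqref{eq:almost-orthogonal} over the blocks and using \eqref{eq:plus-Phi}, we obtain
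\[
\Phi(V^*V-e)\le\tfrac1{32},\qquad\Phi(V^*\widehat b)\le\tfrac1{32}.
\]
Let $h=\1_{[1/2,\infty)}(V^*V)\le e$. On $e-h$ we have $|V^*V-e|\ge1/2$, so $\tau(e-h)\le1/8$.

The left support of $Vh$ is $R=LV^*$, where $L=Vh(V^*V)^{-1}$ and the inverse is taken on $h$. Since $\|L\|_\infty\le\sqrt2$, applying \eqref{eq:cut} to $V^*\widehat b$ gives
\[
R\widehat b=F_1+G_1,\qquad\rk F_1\le1,\qquad\|G_1\|_2\le\tfrac14.
\]
On the other hand,
\[
(1-R)\widehat b=(1-R)V(e-h)Y+(1-R)F+(1-R)G,
\]
and the first two terms on the right have rank at most $1$ each. Therefore $\widehat b=F_2+G_2$ with $\rk F_2\le3$ and $\|G_2\|_2\le\frac14+\|G\|_2$.

Let $f$ be the right support of $F_2$. By \eqref{eq:plus-trace}, $\|\widehat bf\|_2^2=\tau(f\,\widehat b^{\,*}\widehat b)\le2\varepsilon\le1/16$. Hence
\[
1=\|\widehat b\|_2\le\|\widehat bf\|_2+\|G_2(1-f)\|_2\le\tfrac12+\|G\|_2.\qedhere
\]
\end{proof}

\subsection{A regular decomposition}\label{subsec:regular}

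The next proposition is deterministic. Whenever a piece attached to $\alpha$ fails to be spread, we move part of it to a strictly smaller set. This resembles the regularization of a family of polynomials by descent on the degree, as in \cite{GT2009}. Here Lemma~\ref{lem:logdet} keeps the number of steps polylogarithmic.

\begin{proposition}\label{prop:regular}
Let $0<\delta<1$ and $K\ge3$, and let $x$ be an array with entries in $\MM$ and $\|x\|_2\le K$. There are numbers $m_0\ge\dots\ge m_d\ge1$, a decomposition $x=u+\sum_{\alpha\in\FF}y^\alpha$ with entries in $\MM$, and projections $e_\alpha\in\MM_\alpha$ such that the following hold for all $\alpha,\beta\in\FF$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rk[y^\alpha]_\alpha\le m_{|\alpha|}\le C(\log K)^N$ and $\|y^\alpha\|_2\le CK(\log K)^N$, where $C,N$ depend only on $d$ and $\delta$.
\item $\tau(e_\alpha)\le m_{|\alpha|}$ and $\|(1-e_\alpha)y^\alpha\|_2\le\delta$.
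\item If $\beta\subsetneq\alpha$, then the $\alpha$-array $e_\alpha$ is $\delta m_{|\alpha|}^{-1/2}$-spread at $\beta$, and $\|e_\beta e_\alpha\|_2\le\delta$.
\item If $\|u\|_2>1$, then $b=u/\|u\|_2$ is $\delta$-spread at $\beta$, and $\|e_\beta b\|_2\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Parameters.} Put
\[
m_{d+1}=1,\qquad\delta_{d+1}=\delta,\qquad\nu_{d+1}=K,\qquad n_{d+1}=1+2\delta^{-2}\log K.
\]
For $k=d,d-1,\dots,0$, define successively
\begin{gather*}
m_k=n_{k+1}m_{k+1}\delta_{k+1}^{-2},\qquad\delta_k=\delta m_k^{-1/2},\qquad\nu_k=n_{k+1}\nu_{k+1},\\
n_k=n_{k+1}\bigl(1+2Dm_k\delta_k^{-2}\log(1+\delta^{-2}\nu_k^2)\bigr).
\end{gather*}
The numbers $m_k$, $\delta_k^{-1}$, $\nu_k$ and $n_k$ increase as $k$ decreases. By downward induction, $m_k$, $n_k$ and $\nu_k/K$ are at most $C(\log K)^N$, with $C,N$ depending only on $d$ and $\delta$.

\emph{Transfers.} We modify a decomposition $x=u+\sum_\alpha y^\alpha$ step by step, starting from $u=x$ and $y^\alpha=0$. At each stage, let $s_\alpha\in\MM_\alpha$ be the left support of $[y^\alpha]_\alpha$, and put
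\[
e_\alpha=\1_{(\delta_{|\alpha|},\infty)}\bigl(|[y^\alpha]_\alpha^*|\bigr)\le s_\alpha.
\]
Each $y^\alpha$ is a \emph{source}, and so is $u$ as long as $\|u\|_2>1$. We assign to each source a level, a profile and a set of targets:
\[
\begin{array}{c|c|c|c}
\text{source }w&\text{level }k&\text{profile }a&\text{targets }\beta\in\FF\\ \hline
u&d+1&u/\|u\|_2&\text{all }\beta\\
y^\alpha&|\alpha|&e_\alpha&\beta\subsetneq\alpha
\end{array}
\]
Suppose that, for some source and one of its targets $\beta$, there is a projection $P\in\MM_\beta$ with
\begin{equation}\label{eq:allowed}
P\ge s_\beta,\qquad\tau(P-s_\beta)\le m_k\delta_k^{-2},\qquad\|Pa\|_2>\delta_k.
\end{equation}
We then replace $w$ by $(1-P)w$ and $y^\beta$ by $y^\beta+Pw$, and call this a \emph{transfer of level $k$}.

A transfer preserves the sum $x$. It does not increase $\|w\|_2$, nor $\rk[y^\alpha]_\alpha$ when $w=y^\alpha$. It increases $\|y^\beta\|_2$ by at most $\|w\|_2$. Since the new left support of $[y^\beta]_\beta$ lies under $P$, it increases $\rk[y^\beta]_\beta$ by at most $m_k\delta_k^{-2}$.

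\emph{Termination.} We prove the following by downward induction on $k$, for any sequence of transfers. There are at most $n_k$ transfers of level at least $k$. All sources of level at least $k$ have norm at most $\nu_k$. Finally, $\rk[y^\alpha]_\alpha\le m_k$ when $|\alpha|=k$.

The array $u$ changes only in transfers of level $d+1$. Each of these multiplies $\|u\|_2^2$ by at most $1-\delta^2$ and requires $\|u\|_2>1$. This proves the claim for $k=d+1$.

Let $|\alpha|=k\le d$. The array $y^\alpha$ receives contributions only in transfers of higher level, of which there are at most $n_{k+1}$. Hence at all times
\[
\rk[y^\alpha]_\alpha\le n_{k+1}m_{k+1}\delta_{k+1}^{-2}=m_k,\qquad\|y^\alpha\|_2\le n_{k+1}\nu_{k+1}=\nu_k.
\]
Put $H_\alpha=H([y^\alpha]_\alpha/\delta_k)$. Since $m_k\delta_k^2=\delta^2$, Lemma~\ref{lem:logdet}(i) gives
\[
0\le H_\alpha\le m_k\log(1+\delta^{-2}\nu_k^2).
\]
By Lemma~\ref{lem:logdet}(ii), applied to $P\otimes1$, and by \eqref{eq:allowed}, a transfer with source $y^\alpha$ lowers $H_\alpha$ by at least $\delta_k^2/2$. No other transfer of level at most $k$ changes $y^\alpha$. Also $y^\alpha=0$ before the first transfer of higher level. Thus the total number of transfers with source $y^\alpha$ is at most
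\[
n_{k+1}\cdot2m_k\delta_k^{-2}\log(1+\delta^{-2}\nu_k^2).
\]
Summing over $\alpha$ completes the induction.

\emph{The final decomposition.} After finitely many steps no transfer is possible. Part (i) has been proved. Part (ii) holds because $e_\alpha\le s_\alpha$ and $\|(1-e_\alpha)y^\alpha\|_2^2\le\delta_{|\alpha|}^2m_{|\alpha|}=\delta^2$.

Consider a source with level $k$ and profile $a$, and one of its targets $\beta$. Since $\|a\|_2^2\le m_k$, the projection $P'=\1_{(\delta_k,\infty)}(|[a]_\beta^*|)$ has trace at most $m_k\delta_k^{-2}$. Hence $P=s_\beta\vee P'$ satisfies the first two conditions in \eqref{eq:allowed}. The third must fail, so
\[
\|Pa\|_2\le\delta_k,\qquad\text{while}\qquad\|(1-P)[a]_\beta\|_\infty\le\|(1-P')[a]_\beta\|_\infty\le\delta_k.
\]
Thus $a$ is $\delta_k$-spread at $\beta$. Since $e_\beta\le P$, we also have $\|e_\beta a\|_2\le\delta_k\le\delta$. This proves (iii) and (iv).
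\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Replacing the trace of $\MM$ by $\tau/t$ and then rescaling $x$, we may assume that $t=\eta=1$. Apply Proposition~\ref{prop:regular} with $\delta=\varepsilon/(2BD)$, where $\varepsilon$ is as in Lemma~\ref{lem:no-cancellation}. Part (i) gives the required estimates for the $y^\alpha$, so it remains to prove that $\|u\|_2\le4$. We may assume that $\|u\|_2>1$. Put $b=u/\|u\|_2$.

We verify \eqref{eq:almost-orthogonal} term by term in the expansion of Lemma~\ref{lem:wick}. For the first inequality, taking adjoints allows us to assume that $|\beta|\le|\alpha|$. Then $m_{|\alpha|}\le m_{|\beta|}$. A set $\gamma\in\FF$ contained in $\alpha\cap\beta$ falls under one of three cases.
\begin{itemize}
\item If $\gamma\subsetneq\beta$, then (ii), (iii) and \eqref{eq:spread} give
\[
\|W_\gamma(e_\beta,e_\alpha)\|_+\le2B\delta m_{|\beta|}^{-1/2}m_{|\alpha|}^{1/2}\le2B\delta.
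\]
\item If $\gamma=\beta\subsetneq\alpha$, then $\|W_\gamma(e_\beta,e_\alpha)\|_2\le B\|e_\beta e_\alpha\|_2\le B\delta$ by (iii).
\item If $\gamma=\beta=\alpha$, then $W_\gamma(e_\alpha,e_\alpha)=e_\alpha$.
\end{itemize}
There are at most $D$ terms, and $2BD\delta=\varepsilon$. This proves the first inequality in \eqref{eq:almost-orthogonal}.

For the second, $\|W_\gamma(e_\beta,b)\|_+\le2B\delta$ when $\gamma\subsetneq\beta$, by (iii) and \eqref{eq:spread}, and $\|W_\beta(e_\beta,b)\|_2\le B\|e_\beta b\|_2\le B\delta$ by (iv). For the third, (iv) and \eqref{eq:spread} give $\|W_\gamma(b,b)\|_+\le2B\delta$ for every $\gamma\in\FF$.

By \eqref{eq:factor} there are $Y_\alpha$ such that
\[
\widehat u=\widehat x-\sum_\alpha\widehat{y^\alpha}=\sum_\alpha\widehat{e_\alpha}Y_\alpha+F+(G-\widehat z),\qquad z=\sum_\alpha(1-e_\alpha)y^\alpha.
\]
Part (ii) gives $\|G-\widehat z\|_2\le1+D\delta\le2$. Dividing by $\|u\|_2$ and applying Lemma~\ref{lem:no-cancellation}, we conclude that $2/\|u\|_2\ge1/2$.
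\end{proof}

\section{Tail comparison and Khintchine inequalities}\label{sec:khintchine}

We now pass from high levels to low ones. Each step perturbs the chaos by an operator of controlled rank. Since $A$ is much smaller than $K^p$ for large $K$, this perturbation is absorbed at the next level.

\begin{lemma}\label{lem:layers}
Let $0<p<q<2$. Choose $K\ge3$ such that $K^p\ge16A$, where $A=C_0(\log K)^{N_0}$. Let $x\ne0$ have entries in $\MM$, and for $j\in\mathbb Z$ put
\[
r_j=K^{-j},\qquad t_j=2\Phi_{p,q}(\widehat x/r_j),\qquad\eta_j=r_j\sqrt{t_j}.
\]
There are arrays $y_j^\alpha$ with
\begin{equation}\label{eq:layers}
\sum_{\alpha\in\FF}\rk[y_j^\alpha]_\alpha\le At_j,\qquad\sum_{\alpha\in\FF}\|y_j^\alpha\|_2\le AK\eta_j,
\end{equation}
such that the series $x^\alpha=\sum_{j\in\mathbb Z}y_j^\alpha$ converge in $L_2$ and $x=\sum_\alpha x^\alpha$.
\end{lemma}

\begin{proof}
The definition of $\Phi_{p,q}$ gives $K^pt_j\le t_{j+1}\le K^qt_j$. Consequently,
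\begin{equation}\label{eq:geometric}
\sum_{i\le j}t_i\le2t_j\le\frac{t_{j+1}}{8A},\qquad\frac4K\eta_j\le\eta_{j+1}\le K^{q/2-1}\eta_j.
\end{equation}
In particular, $\eta_j\to\infty$ as $j\to-\infty$. Choose $j_0$ with $\|x\|_2\le4\eta_{j_0}$. Put $u_{j_0}=x$, and $y_j^\alpha=0$ for $j\le j_0$.

Suppose that, for some $j\ge j_0$, we have constructed arrays satisfying \eqref{eq:layers} up to index $j$, with
\[
x=u_j+\sum_{i\le j}\sum_\alpha y_i^\alpha,\qquad\|u_j\|_2\le4\eta_j.
\]
By \eqref{eq:rank-perturbation}, Lemma~\ref{lem:upper}, \eqref{eq:geometric} and the inequality $\Phi\le\Phi_{p,q}$,
\[
\Phi(\widehat{u_j}/r_{j+1})\le\Phi(\widehat x/r_{j+1})+A\sum_{i\le j}t_i\le t_{j+1}.
\]
Hence \eqref{eq:cut} gives $\widehat{u_j}=F+G$ with $\rk F\le t_{j+1}$ and $\|G\|_2\le\eta_{j+1}$. Moreover, $\|u_j\|_2\le K\eta_{j+1}$ by \eqref{eq:geometric}. Theorem~\ref{thm:stability} now gives $u_j=u_{j+1}+\sum_\alpha y_{j+1}^\alpha$ with the required bounds. Since $\eta_j\to0$ geometrically as $j\to\infty$, the series converge and $u_j\to0$ in $L_2$.
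\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Suppose first that $\tau$ is finite. The first inequality follows from Lemma~\ref{lem:upper} and the subadditivity of $\|\cdot\|_p^p$.

For the second, let $x\ne0$ have entries in $\MM$. Define $K$ by $K^{p/2}=(C_1/p)^{N_0+1}$, where $C_1\ge3$. Since $(\log s)^{N_0}\le N_0!\,s$ for $s\ge1$,
\[
16A\le16C_0(2N_0+2)^{N_0}N_0!\,C_1p^{-N_0-1}\le K^{p/2},
\]
provided $C_1$ is large enough in terms of $C_0$ and $N_0$. We may therefore apply Lemma~\ref{lem:layers} with the exponents $p/2$ and $3/2$. H\"older's inequality $\|Y\|_p^p\le(\rk Y)^{1-p/2}\|Y\|_2^p$ and \eqref{eq:layers} give
\[
\|[y_j^\alpha]_\alpha\|_p^p\le A^2K^pr_j^pt_j.
\]
For $s>0$, using $K^{3/2-p}\ge K^{p/2}\ge16$, we have
\[
\sum_jr_j^p\min\{(s/r_j)^{p/2},(s/r_j)^{3/2}\}
=s^p\Bigl(\sum_{r_j\le s}(r_j/s)^{p/2}+\sum_{r_j>s}(s/r_j)^{3/2-p}\Bigr)\le4s^p.
\]
Thus $\sum_jr_j^pt_j\le8\|\widehat x\|_p^p$. Summing over $j$ and $\alpha$, we obtain
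\[
\tn{x}_p^p\le8DA^2K^p\|\widehat x\|_p^p\le DK^{2p}\|\widehat x\|_p^p=D(C_1/p)^{4N_0+4}\|\widehat x\|_p^p.
\]

Now let $\tau$ be semifinite and $x_i\in L_p(\MM)$. The finitely many entries can be approximated in $L_p$ by elements of a corner $e\MM e$ with $\tau(e)<\infty$. The functionals $\|\widehat x\|_p^p$, $\|[x]_\alpha\|_p^p$ and $\tn{x}_p^p$ are subadditive and bounded by $\sum_i\|x_i\|_p^p$, so they are continuous. Hence both the estimate just proved and the $L_p$ estimate of Lemma~\ref{lem:upper} pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The first inequality follows, for any decomposition, from \eqref{eq:quasi-triangle} and Lemma~\ref{lem:upper}. For the second, assume $x\ne0$ and take the decomposition of Lemma~\ref{lem:layers}. Given $r>0$, choose $j$ with $r_{j+1}<r\le r_j$, and split each series $x^\alpha$ after the index $j$. By \eqref{eq:cut}, \eqref{eq:layers} and \eqref{eq:geometric},
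\[
\sum_\alpha\Phi([x^\alpha]_\alpha/r)\le A\sum_{i\le j}t_i+r^{-2}\Bigl(AK\sum_{i>j}\eta_i\Bigr)^2
\le2At_j+\frac{A^2K^2\,t_{j+1}}{(1-K^{q/2-1})^2}.
\]
Since $t_{j+1}\le K^2t_j$ and $t_j\le2\Phi_{p,q}(\widehat x/r)$, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
For (i), choose $0<p<a$ and $b<q<2$. We have $g(r)\le(r/s)^ag(s)$ for $r\le s$, and $g(s)\le g(r)\le(r/s)^bg(s)$ for $r\ge s$. Hence both
\[
\int_0^\infty\Phi(X/r)g(r)\frac{dr}r\qquad\text{and}\qquad\int_0^\infty\Phi_{p,q}(X/r)g(r)\frac{dr}r
\]
are comparable to $\tau(g(|X|))$, with constants depending only on the exponents. It suffices to integrate the inequalities of Theorem~\ref{thm:tail}.

For (ii), choose $0<p<s<q<2$. Integration of the distribution function gives
\[
d_X(r)\le\Phi(X/r)\le\Phi_{p,q}(X/r)\le\Bigl(\frac q{q-s}+\frac p{s-p}\Bigr)r^{-s}\|X\|_{s,\infty}^s.
\]
Multiply the inequalities of Theorem~\ref{thm:tail} by $r^s$ and take suprema over $r$.
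\end{proof}

\begin{remark}\label{rem:other-systems}
In case (T), the equivalence $\|\widehat x\|_p\asymp\tn{x}_p$ extends to every orthonormal sequence that satisfies it for $d=1$ and all $\MM$. Indeed, one can replace such a sequence by Rademacher variables in one tensor factor at a time. By \cite{Pisier2009,PR2017}, the inequality for $d=1$ holds for all $0<p\le1$ as soon as it holds for one exponent in $(1,2)$.
\end{remark}

\begin{remark}\label{rem:decoupling}
Kalton \cite{Kalton2005} showed that decoupling fails in the Schatten classes with $p<1$. Accordingly, Theorem~\ref{thm:Lp} becomes false if the same signs are used in every position. To see this, let $v_1,\dots,v_n\in\mathbb C^m$ satisfy $\sum_iv_iv_i^*=1$ and $|v_i|^2=m/n$, and put
\[
x_{ij}=v_iv_j^*+v_jv_i^*-2\delta_{ij}v_iv_i^*.
\]
This array is symmetric and vanishes on the diagonal. Assigning its three terms to $\{1\}$, $\{2\}$ and $\emptyset$ gives $\tn{x}_p^p\le2m^p+m(4m/n)^{p/2}$, which tends to $2m^p$ as $n\to\infty$. However, for any signs $\epsilon_i$, the matrix $\sum_{i,j}\epsilon_i\epsilon_jx_{ij}$ differs from $-2\cdot1$ by a matrix of rank at most one. The $p$th power of its quasi-norm is therefore at least $m-1$.
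\end{remark}

\begin{remark}
We have not tried to optimize the exponents $N$ and $N_0$. For $d\ge2$, we do not know whether the logarithmic factor in the rank bound of Theorem~\ref{thm:stability} can be removed, or whether $\Phi_{p,q}$ can be replaced by $\Phi$ in Theorem~\ref{thm:tail}.
\end{remark}

\end{document}
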